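# The Springer correspondence for wreath products by taking invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hsu and Lai on the Springer correspondence for $\Sigma_m\wr\Sigma_d$. The top homology of their Steinberg variety is a matrix algebra, and it is also a product of endomorphism algebras of homologies of Springer fibres. Taking $\Sigma_d$-invariants in the first description gives the group algebra of $\Sigma_m\wr\Sigma_d$. Taking them in the second gives its Wedderburn decomposition. We also prove the classical type A input by two dimension counts, so no result of Springer theory or Clifford theory is assumed.

## 1. The theorem

Varieties are complex. The coefficient field $k$ is $\mathbb Q$ or $\mathbb C$. We write $H(Y)$ for the top Borel–Moore homology of $Y$. The classes of the irreducible components of maximal dimension form a basis of it.

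**Type A.** Fix $m,d\ge1$. Let $Fl=GL_m/B_m$ be the variety of complete flags in $\mathbb C^m$, with $B_m$ the upper triangular subgroup. Let $\mathcal N\subset\mathfrak{gl}_m$ be the nilpotent cone. Put
$$Fl_y=\{F\in Fl: yF_i\subset F_{i-1}\text{ for all }i\}\quad(y\in\mathcal N),$$
$$M_1=T^*Fl=\{(y,F):F\in Fl_y\},\qquad Z_1=M_1\times_{\mathcal N}M_1 .$$

**Wreath products.** Let $\Gamma=\Sigma_d$ act on $d$-tuples by $\sigma(x)_i=x_{\sigma^{-1}(i)}$. Put
$$G^\circ=GL_m^d,\quad G=G^\circ\rtimes\Gamma,\quad B=B_m^d,\quad W^\circ=\Sigma_m^d,\quad W=W^\circ\rtimes\Gamma=\Sigma_m\wr\Sigma_d .$$
The map $gaB\mapsto(gB,a)$, for $g\in G^\circ$ and $a\in\Gamma$, identifies $G/B$ with $Fl^d\times\Gamma$. The Springer map of Hsu and Lai is the projection
$$\mu:M=T^*(G/B)=M_1^d\times\Gamma\longrightarrow\mathcal N^d .$$
Their Steinberg variety $Z=M\times_{\mathcal N^d}M$ and Springer fibres $\mathfrak B_x=\mu^{-1}(x)$ are therefore
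$$Z=Z_1^d\times\Gamma\times\Gamma,\qquad \mathfrak B_x=Fl_{x_1}\times\dots\times Fl_{x_d}\times\Gamma. \tag{1}$$
The group $G^\circ$ acts on the $d$ type A factors. The group $\Gamma$ permutes these factors and acts on each copy of $\Gamma$ by left multiplication.

**Geometric parameters.** Let $C(x)$ be the component group of the stabilizer of $x$ in $G$. For an irreducible representation $\psi$ of $C(x)$, put
$$H(\mathfrak B_x)_\psi=\operatorname{Hom}_{C(x)}(\psi,H(\mathfrak B_x)).$$
Let $I^S$ be the set of $G$-conjugacy classes $[x,\psi]$ for which this space is nonzero.

**Algebraic parameters.** Write $S^\nu$ for the Specht module of a partition $\nu$. Let $I^C$ be the set of families $\boldsymbol\lambda=(\boldsymbol\lambda(\nu))_{\nu\vdash m}$ of partitions of total size $d$. Given $\boldsymbol\lambda$, put $\gamma(\nu)=|\boldsymbol\lambda(\nu)|$ and
$$\Sigma_\gamma=\prod_\nu\Sigma_{\gamma(\nu)}\subset\Gamma,\qquad S^{\boldsymbol\lambda}=\bigotimes_\nu S^{\boldsymbol\lambda(\nu)},\qquad \widetilde{S^\gamma}=\bigotimes_\nu(S^\nu)^{\otimes\gamma(\nu)}.$$
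Then $S^{\boldsymbol\lambda}$ is a $\Sigma_\gamma$-module, which we inflate to $\Sigma_m\wr\Sigma_\gamma=W^\circ\rtimes\Sigma_\gamma$. On $\widetilde{S^\gamma}$, the group $W^\circ$ acts factorwise and $\Sigma_\gamma$ permutes the factors.

Let $J\subset\mathcal N$ consist of one Jordan matrix of each type. Let $x_\gamma\in J^d$ list the matrix of type $\nu$ exactly $\gamma(\nu)$ times, in the same order as the factors of $\widetilde{S^\gamma}$.

**Theorem** (Hsu–Lai [HL, Main Theorem]).

**(A)** *We have $G=\bigsqcup_{w\in W}BwB$. There is a $\mathbb C^*$-action on $G/B$ whose fixed points are the points $wB$ and whose Białynicki-Birula cells (attracting sets) are the cells $BwB/B$.*

**(B)** *The subalgebra $A=H(Z)^G$ of the convolution algebra $H(Z)$ is isomorphic to $k[W]$. It is a proper subalgebra exactly when $d\ge2$.*

**(C)** *The spaces $H(\mathfrak B_x)_\psi$, for $[x,\psi]\in I^S$, are the simple $k[W]$-modules, each listed once. We have $C(x_\gamma)=\Sigma_\gamma$, the map $\boldsymbol\lambda\mapsto[x_\gamma,S^{\boldsymbol\lambda}]$ is a bijection $I^C\to I^S$, and*
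$$H(\mathfrak B_{x_\gamma})_{S^{\boldsymbol\lambda}}\cong\operatorname{Ind}_{\Sigma_m\wr\Sigma_\gamma}^{\Sigma_m\wr\Sigma_d}\bigl(\widetilde{S^\gamma}\otimes\operatorname{Infl}S^{\boldsymbol\lambda}\bigr).$$

The condition $d\ge2$ for properness is implicit in [HL]. The remark at the end of §5 checks that $A$ is the subalgebra considered there.

## 2. Earlier proofs and what is new

The case $d=1$ is classical, due to Springer [Sp], Hotta–Springer [HS], Kazhdan–Lusztig [KL] and Ginzburg; see [CG, Ch. 3].

Hsu and Lai take that case as input. For (A) they use generalized Tits systems and the Białynicki-Birula theorem. For (B) they compute certain convolutions by transversality arguments and check the relations of $W$. For (C) they prove a new classification theorem and verify its four hypotheses, using an orbit filtration and transversal slices. They then compare the result with Clifford's classification. To my knowledge theirs is the only earlier proof of the full statement.

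Parametrizations like the one in (C) are also known for more general disconnected reductive groups.

- Baranovsky–Evens–Ginzburg [BEG, Appendix] and Aubert–Baum–Plymen–Solleveld [ABPS, §4] start from the Springer correspondence for the identity component and apply Clifford theory. This is the shortest earlier route I know to such a parametrization. It uses the Steinberg variety of the identity component rather than $Z$.
- Sheaf-theoretic treatments are given in [AMS] and [DS].

What is new here is the proof. The algebra isomorphism in (B) and the classification in (C) come from one operation, namely taking $\Gamma$-invariants in
$$\operatorname{Mat}_{\Gamma\times\Gamma}(k[W^\circ])\;\cong\;H(Z)\;\cong\;\prod_{x\in J^d}\operatorname{End}H(\mathfrak B_x).$$
This shows at once that the modules are simple, pairwise non-isomorphic and exhaustive. None of the tools listed above is needed, and Clifford's classification for $W$ is a consequence rather than an input. We also obtain (C) over $\mathbb Q$, and the semisimplicity of $H(Z)$, which the introduction of [HL] leaves undecided.

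The realization of a crossed product by invariant matrices is a standard algebraic device. The point is that, by (1), $H(Z)$ is exactly the relevant matrix algebra.

The whole deduction from the classical case is §4. Section 5 proves the classical case and can be skipped by a reader who grants it, as [HL] does.

## 3. Convolution and the classical case

We use the following formal properties of convolution [CG, §§2.6–2.7]. Let $\pi:X\to N$ be proper, with $X$ smooth of pure dimension, and suppose $\dim X\times_NX=\dim X$.

- $H(X\times_NX)$ is an associative algebra whose unit is the class of the diagonal. It acts on the left on each $H(\pi^{-1}(x))$, and on the right on $H^*(X)$.
- These structures are compatible with isomorphisms and with products (Künneth).
- By associativity, $\langle f*z,v\rangle=\langle f,z*v\rangle$. Here $\langle f,v\rangle$ is the value of $f\in H^*(X)$ on $v\in H(\pi^{-1}(x))$.
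- If $Y$ is a smooth component of $X\times_NX$ of maximal dimension, with projections $p_1,p_2$ to $X$, then $f*[Y]=p_{2*}p_1^*f$.

**Proposition** (classical; proved in §5). *There is an algebra isomorphism $k[\Sigma_m]\cong H(Z_1)$ under which $H(Fl_y)\cong S^\nu$ whenever $y$ has Jordan type $\nu$.*

## 4. Proof of the Theorem

### Part (A)

Each $\sigma\in\Gamma$ normalizes $B$. So the Bruhat decomposition of $GL_m$ gives
$$G=\bigsqcup_{\sigma\in\Gamma}G^\circ\sigma=\bigsqcup_{\sigma\in\Gamma}\ \bigsqcup_{u\in W^\circ}BuB\sigma=\bigsqcup_{w\in W}BwB .$$

For $\varepsilon\in\mathbb C^*$, let $\delta(\varepsilon)\in G^\circ$ have all $d$ entries equal to $\operatorname{diag}(\varepsilon^{m-1},\dots,\varepsilon,1)$. For $b\in B$, the element $\delta(\varepsilon)b\,\delta(\varepsilon)^{-1}$ tends to the diagonal part of $b$ as $\varepsilon\to0$. Diagonal matrices fix $wB$, so $\delta(\varepsilon)bwB\to wB$.

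Thus every point of $BwB/B$ flows to $wB$. Since these cells partition $G/B$, the points $wB$ are the only fixed points, and the cells are their attracting sets. ∎

### Part (B)

By the Proposition and Künneth, $H(Z_1^d)=k[W^\circ]$. The group $\Gamma$ acts on this algebra by permuting the factors. No signs occur, because all degrees are even.

By (1), $Z$ consists of one copy of $Z_1^d$ for each pair $(a,b)\in\Gamma\times\Gamma$. Consider the convolution of a class on copy $(a,b)$ with a class on copy $(b',c)$. If $b\ne b'$, it is zero, since the supports lie over different components of the middle factor $M$. If $b=b'$, it is their convolution in $H(Z_1^d)$, placed on copy $(a,c)$. Hence
$$H(Z)=\operatorname{Mat}_{\Gamma\times\Gamma}(k[W^\circ]),\qquad \sigma\cdot(uE_{a,b})=\sigma(u)E_{\sigma a,\sigma b}, \tag{2}$$
where the $E_{a,b}$ are the matrix units.

The connected group $G^\circ$ preserves each irreducible component of $Z$, so $A=H(Z)^\Gamma$. An invariant matrix is determined by its row $a=1$, and that row is arbitrary. Therefore the elements
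$$\Phi(u\sigma)=\sum_{a\in\Gamma}a(u)\,E_{a,a\sigma}\qquad(u\in W^\circ,\ \sigma\in\Gamma) \tag{3}$$
form a basis of $A$. They satisfy
$$\Phi(u\sigma)\,\Phi(v\tau)=\sum_a a\bigl(u\,\sigma(v)\bigr)E_{a,a\sigma\tau}=\Phi(u\sigma\cdot v\tau).$$
So $\Phi:k[W]\to A$ is an algebra isomorphism. By (2), $\dim H(Z)=d!\,|W|$, so $A$ is proper exactly when $d\geq2$. ∎

### Part (C)

Each $g\in G$ satisfies $g(z*v)=g(z)*g(v)$. Hence $g:H(\mathfrak B_x)\to H(\mathfrak B_{gx})$ is $A$-linear. So $H(\mathfrak B_x)_\psi$ is an $A$-module whose isomorphism class depends only on $[x,\psi]$.

**Step 1: component groups.** Each $G$-orbit in $\mathcal N^d$ meets $J^d$ in a single $\Gamma$-orbit, and so contains exactly one $x_\gamma$.

Distinct elements of $J$ are not conjugate. So $g\sigma$, with $g\in G^\circ$ and $\sigma\in\Gamma$, fixes $x_\gamma$ if and only if both $\sigma$ and $g$ do. The stabilizer in $\Gamma$ is $\Sigma_\gamma$. The stabilizer in $G^\circ$ is connected, being Zariski open in a vector space. Thus $C(x_\gamma)=\Sigma_\gamma$.

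**Step 2: the classification.** Put $V_x=\bigotimes_iH(Fl_{x_i})$. By the Proposition, the $V_x$ with $x\in J^d$ are the simple $k[W^\circ]$-modules, each listed once, and they are absolutely simple. So
$$k[W^\circ]=\prod_{x\in J^d}\operatorname{End}V_x .$$
By (1), $H(\mathfrak B_x)$ is the space of column vectors $\varphi:\Gamma\to V_x$. By the argument for (2), $H(Z)$ acts on it by matrix multiplication. Hence the action map is an isomorphism
$$H(Z)\xrightarrow{\ \sim\ }\prod_{x\in J^d}\operatorname{End}H(\mathfrak B_x). \tag{4}$$
It is $\Gamma$-equivariant, since $\sigma(z*v)=\sigma(z)*\sigma(v)$.

A family $(T_x)$ on the right of (4) is invariant when $T_{\sigma x}=\sigma T_x\sigma^{-1}$ for all $\sigma$ and $x$. Such a family amounts to a $\Sigma_\gamma$-linear endomorphism at each orbit representative $x_\gamma$. The irreducible representations of $\Sigma_\gamma$ are absolutely irreducible. So taking invariants and applying Schur's lemma gives
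$$k[W]\cong A\xrightarrow{\ \sim\ }\prod_\gamma\operatorname{End}_{\Sigma_\gamma}H(\mathfrak B_{x_\gamma})=\prod_{[x,\psi]\in I^S}\operatorname{End}\bigl(H(\mathfrak B_x)_\psi\bigr).$$
This is a product of full matrix algebras. Its simple modules are exactly the spaces $H(\mathfrak B_x)_\psi$, each occurring once.

**Step 3: the modules.** Let $x=x_\gamma$. The irreducible representations of $\Sigma_\gamma$ are the $\psi=S^{\boldsymbol\lambda}$ with $|\boldsymbol\lambda(\nu)|=\gamma(\nu)$ for all $\nu$, and they are self-dual. So
$$U:=V_x\otimes\psi^*\cong\widetilde{S^\gamma}\otimes\operatorname{Infl}S^{\boldsymbol\lambda}$$
as modules over $W_\gamma:=W^\circ\rtimes\Sigma_\gamma$.

An element $c\in\Sigma_\gamma$ acts on column vectors by $(c\varphi)(a)=c\,\varphi(c^{-1}a)$. Therefore
$$H(\mathfrak B_x)_\psi=(H(\mathfrak B_x)\otimes\psi^*)^{\Sigma_\gamma}=\{\varphi:\Gamma\to U\mid\varphi(ca)=c\,\varphi(a)\text{ for }c\in\Sigma_\gamma\}. \tag{5}$$
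By (3), $W$ acts on this space by $(u\sigma\cdot\varphi)(a)=a(u)\,\varphi(a\sigma)$.

On the other hand,
$$\operatorname{Ind}_{W_\gamma}^WU=\{\varphi:W\to U\mid\varphi(hw)=h\,\varphi(w)\text{ for }h\in W_\gamma\},$$
with $W$ acting by right translation. Coset representatives for $\Sigma_\gamma\backslash\Gamma$ are also coset representatives for $W_\gamma\backslash W$. So restriction to $\Gamma$ is a bijection from this space onto (5). It is $W$-linear, because
$$\varphi(a\cdot u\sigma)=\varphi(a(u)\cdot a\sigma)=a(u)\,\varphi(a\sigma).$$

This proves the formula in (C). In particular (5) is never zero, so every $\psi$ occurs. With Step 1, this shows that $\boldsymbol\lambda\mapsto[x_\gamma,S^{\boldsymbol\lambda}]$ is a bijection $I^C\to I^S$. ∎

## 5. Proof of the Proposition

The ingredients of this section are classical. Formula (6) is a form of the divided difference formula [BGG]. The count of components is Steinberg's [St]. Detecting a representation by a product of roots goes back to Macdonald [Ma]. See [ST] for a recent account of Specht polynomials in Springer theory.

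We use three standard facts. Put $n=\dim Fl=\binom m2$, and write $\nu'_1,\nu'_2,\dots$ for the column lengths of $\nu\vdash m$.

1. (Borel [Bo], Chevalley [Ch].) Put $t_i=c_1(F_i/F_{i-1})$. Then $H^*(M_1)=H^*(Fl)$ is the quotient of $k[t_1,\dots,t_m]$ by the ideal generated by the symmetric polynomials without constant term. Under permutation of the $t_i$, it is the regular representation of $\Sigma_m$.
2. (Specht [Spe].) Cut $\{1,\dots,m\}$ into consecutive blocks of sizes $\nu'_1,\nu'_2,\dots$. Let $\Delta_\nu$ be the product of the $t_j-t_i$ over all $i<j$ in the same block. Then $\Delta_\nu$ generates the Specht module $S^\nu\subset k[t_1,\dots,t_m]$. The $S^\nu$ are absolutely simple and self-dual, and they list each simple $k[\Sigma_m]$-module once.
3. (Linear algebra.) If $y$ has Jordan type $\nu$, then $\dim(\ker y^j/\ker y^{j-1})=\nu'_j$. The centralizer of $y$ in $GL_m$ is connected of dimension $\sum_j(\nu'_j)^2$.

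### The algebra

The $GL_m$-orbit in $Fl\times Fl$ indexed by $w\in\Sigma_m$ has dimension $n+\ell(w)$. Over it, $Z_1$ is a vector bundle with fibre $\mathfrak n\cap w\mathfrak nw^{-1}$, where $\mathfrak n$ is the space of strictly upper triangular matrices. This fibre has dimension $n-\ell(w)$. So $Z_1$ has $m!$ irreducible components, all of dimension $2n$, and $\dim H(Z_1)=m!$.

Fix $1\le i<m$ and put $s_i=(i\ \ i{+}1)$. On $M_1$, the map $F_{i+1}/F_i\to F_i/F_{i-1}$ induced by $y$ is a section of a line bundle with first Chern class $t_i-t_{i+1}$. This section is a nonzero linear form on each fibre of $M_1\to Fl$. Its zero set
$$D=\{(y,F)\in M_1:yF_{i+1}\subset F_{i-1}\}$$
is therefore a smooth divisor of class $t_i-t_{i+1}$. Put
$$Y_i=\{(y,F,F'):(y,F)\in D,\ F'_j=F_j\text{ for }j\ne i\}\subset Z_1 .$$
Both projections $p_1,p_2$ make $Y_i$ a $\mathbb P^1$-bundle over $D$. So $Y_i$ is a smooth component of $Z_1$.

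Write $f\in H^*(M_1)$ as $P+Qt_i$, with $P$ and $Q$ polynomials symmetric in $t_i,t_{i+1}$. Such polynomials are expressed in Chern classes of $F_{i+1}/F_{i-1}$ and of the $F_j/F_{j-1}$ with $j\ne i,i+1$. So $p_1^*P=p_2^*P$ and $p_1^*Q=p_2^*Q$.

We have $p_{2*}1=0$ for dimension reasons. We also have $p_{2*}p_1^*t_i=-[D]$, since $F_i/F_{i-1}$ has degree $-1$ on the fibres of $p_2$. The projection formula now gives
$$f*[Y_i]=p_{2*}p_1^*f=Q\,(t_{i+1}-t_i)=s_if-f. \tag{6}$$

Thus the image of $H(Z_1)$ in $\operatorname{End}H^*(M_1)$ contains the operators of all elements of $\Sigma_m$. By Fact 1, these $m!$ operators are linearly independent. Since $\dim H(Z_1)=m!$, the action is faithful and its image is their span. We obtain an algebra isomorphism $k[\Sigma_m]\cong H(Z_1)$, characterized by $f*w=w^{-1}f$. It sends $s_i$ to $1+[Y_i]$.

### The modules

Let $y$ have Jordan type $\nu$. Put $e=\sum_j\binom{\nu'_j}2$ and $h_\nu=\dim H(Fl_y)$. The flags that refine the filtration $\ker y\subset\ker y^2\subset\cdots$ form a subvariety $L\subset Fl_y$. It is the product of the flag varieties of the spaces $\ker y^j/\ker y^{j-1}$, so $\dim L=e$.

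Let $K$ be the centralizer of $y$. By Fact 3, the orbit $GL_m/K$ has dimension $2n-2e$. Its preimage in $Z_1$ is $GL_m\times^K(Fl_y\times Fl_y)$, which has dimension at most $2n$. Since $L\subset Fl_y$, this forces $\dim Fl_y=e$. As $K$ is connected, the preimage has exactly $h_\nu^2$ components of dimension $2n$. Counting the components of $Z_1$ orbit by orbit gives
$$\sum_\nu h_\nu^2=m!=\sum_\nu(\dim S^\nu)^2. \tag{7}$$

For $v\in H(Fl_y)$ we have $\langle w^{-1}f,v\rangle=\langle f*w,v\rangle=\langle f,w*v\rangle$. So the map
$$S^\nu\longrightarrow H(Fl_y)^*,\qquad f\mapsto\langle f,\cdot\rangle,$$
is $\Sigma_m$-linear. The Chern roots of the tangent bundle of $L$ are the factors of $\Delta_\nu$. Hence $\langle\Delta_\nu,[L]\rangle$ is the Euler characteristic of $L$, which is $\prod_j\nu'_j!\ne0$.

The map is therefore nonzero, and it is injective because $S^\nu$ is simple. Thus $h_\nu\ge\dim S^\nu$ for every $\nu$, and (7) forces equality. So $H(Fl_y)\cong(S^\nu)^*\cong S^\nu$. ∎

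**Remark (agreement with [HL]).** By (1) and the description of the components of $Z_1$, the components of $Z$ are the closures of the preimages of the $G^\circ$-orbits in $G/B\times G/B$. For $w\in W$, let $[\overline{Y_w}]$ be the sum of the classes of the components that come from the $G$-orbit of $(B,wB)$. These are the $G$-orbit sums of a basis permuted by $G$, so they form a basis of $A=H(Z)^G$. Their span is the subalgebra $A_{m\wr d}$ of [HL, §5.3].

In this notation, (3) gives $\Phi(\sigma)=[\overline{Y_\sigma}]$ for $\sigma\in\Gamma$, and $\Phi(s)=1+[\overline{Y_s}]$ for each simple reflection $s$ of $W^\circ$. Hsu and Lai use the same classes for the generators of $\Gamma$, and send $s$ to $q+[\overline{Y_s}]$ for a scalar $q$. The relation $s^2=1$ forces $q=1$, so the two isomorphisms coincide.
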